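\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^{n+1}}
\newcommand{\G}{\mathcal G(\mathbb H^{n+1})}
\newcommand{\GG}{\mathbb G}
\newcommand{\JJ}{\mathbb J}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\overline{\mathrm H}}
\newcommand{\p}{\mathrm p}
\newcommand{\wM}{\widetilde M}
\newcommand{\Isom}{\mathrm{Isom}^+}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}

\title[Equivariant Gauss maps via null vectors]{Equivariant Gauss maps in hyperbolic space via pairs of null vectors}
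\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Emam and Seppi characterized the equivariant Riemannian Lagrangian immersions in the space of geodesics of $\mathbb H^{n+1}$ that are Gauss maps of equivariant hypersurfaces, by the vanishing of the Maslov class and, in the cocompact case, by Hamiltonian isotopy. We give short self-contained proofs of both criteria. For the first, the equality of two determinants singles out a canonical lift to the unit tangent bundle, along which the contact form is the Maslov form. For the second, an explicit symplectomorphism with a cotangent bundle turns Gauss maps into graphs of exact forms. The quotient space in the second criterion turns out not to be Hausdorff, and we specify the sense in which that criterion is proved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives simpler proofs of two theorems of El Emam and Seppi \cite{ES}, which decide when an equivariant family of geodesics of $\Hyp$ is the family of normals of an equivariant hypersurface. The principal one, Theorem \ref{thmA}, needs no compactness assumption. Theorem \ref{thmB} is a second criterion for the cocompact case. No result of \cite{ES} is used in the proofs.

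\subsection{Context in the literature}

The space $\G$ of oriented geodesics of $\Hyp$ carries an invariant para-K\"ahler structure $(\GG,\JJ,\Omega)$, see \cite{AGK,An}. An oriented immersed hypersurface $\sigma$ has a \emph{Gauss map} $G_\sigma$, which sends each point to the oriented normal geodesic. The final and initial endpoints of this geodesic define the \emph{hyperbolic Gauss maps} $G_\sigma^+$ and $G_\sigma^-$, studied by Epstein \cite{Ep1,Ep2}.

The local theory was developed by Anciaux \cite{An}. He identified Gauss maps locally with Lagrangian immersions and, extending a result of Palmer \cite{Pa} for the sphere, expressed their mean curvature through the principal curvatures of $\sigma$. The equivariant problem was treated by means of flat principal $\R$-bundles, by Bonsante and Seppi \cite{BS} in Anti-de Sitter three-space and then by El Emam and Seppi \cite{ES} in $\Hyp$ (see also the thesis \cite{El}). We know of no other proofs of the two theorems below.

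\subsection{Integrability of equivariant immersions}

Let $M$ be a connected orientable $n$-manifold, let $\Gamma=\pi_1(M)$, and let $\rho\colon\Gamma\to\Isom(\Hyp)$ be a representation. Equivariance always refers to $\rho$. An equivariant immersion $G\colon\wM\to\G$ is \emph{$\rho$-integrable} if $G=G_\sigma$ for some equivariant immersion $\sigma\colon\wM\to\Hyp$ and some orientation of $\wM$. It is \emph{Lagrangian} if $G^*\Omega=0$, and \emph{Riemannian} if $G^*\GG$ is positive definite. For a Gauss map $G_\sigma$, the last condition says that $\sigma$ has \emph{small principal curvatures}, that is, all of them lie in $(-1,1)$.

Suppose that $G$ is Riemannian and Lagrangian, and let $\HH$ be its mean curvature vector, namely $1/n$ times the trace of its second fundamental form. The \emph{Maslov form} $G^*(\Omega(\HH,\cdot))$ is $\Gamma$-invariant, and we shall see that it is closed. It therefore defines a class $\mu_G\in H^1_{dR}(M,\R)$, the \emph{Maslov class}.

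\begin{thmx}[{\cite[Section 6]{ES}}]\label{thmA}
For every orientable $n$-manifold $M$ and every representation $\rho\colon\pi_1(M)\to\Isom(\Hyp)$, an equivariant Riemannian Lagrangian immersion $G\colon\wM\to\G$ is $\rho$-integrable exactly when $\mu_G=0$.
\end{thmx}

The proof also gives a formula for all the equivariant hypersurfaces with Gauss map $G$, see \eqref{eq:formula}. Taking $\rho$ trivial, one obtains the criterion for a Riemannian Lagrangian immersion of $M$ itself to be a Gauss map.

\subsection{Nearly-Fuchsian representations}\label{sec:intro nf}

Assume now that $M$ is closed and that $\rho$ is \emph{nearly-Fuchsian}, meaning that some equivariant immersion $\wM\to\Hyp$ has small principal curvatures. The complement of the limit set in $\partial\Hyp$ then has two components $\Omega_+$ and $\Omega_-$ (Proposition \ref{prop:ends}). Let $\mathcal U^+$ be the set of geodesics that end in $\Omega_+$, let $\mathcal U^-$ be the set of those that start in $\Omega_-$, and put
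\[
\mathcal G_\rho=(\mathcal U^+\cup\mathcal U^-)/\Gamma,\qquad \mathcal G_\rho^\pm=\mathcal U^\pm/\Gamma .
\]
A submanifold of $\mathcal G_\rho$ is \emph{$\rho$-integrable} if it is the projection of the image of a $\rho$-integrable embedding.

A \emph{Hamiltonian isotopy} of a symplectic manifold $(\mathcal X,\Omega)$ is the flow $(\Phi_s)_{s\in[0,1]}$ of vector fields $X_s$ with $\Omega(X_s,\cdot)=dF_s$, where $F$ is smooth on $\mathcal X\times[0,1]$. The maps $\Phi_1$ obtained from compactly supported $F$ form $\Ham_c(\mathcal X,\Omega)$.

\begin{thmx}[{\cite[Section 7]{ES}}]\label{thmB}
Assume that $M$ is closed and orientable and that $\rho$ is nearly-Fuchsian. If $\mathcal L,\mathcal L'\subset\mathcal G_\rho$ are Riemannian submanifolds and $\mathcal L$ is $\rho$-integrable, then the following are equivalent:
\begin{enumerate}
\item $\mathcal L'$ is $\rho$-integrable;
\item $\mathcal L'=\Phi(\mathcal L)$ for some $\Phi\in\Ham_c(\mathcal G_\rho^+,\Omega)$;
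\item $\mathcal L'=\Phi_1(\mathcal L)$ for a Hamiltonian isotopy of $\mathcal G_\rho$, or of an open subset containing $\mathcal L$.
\end{enumerate}
\end{thmx}

In \cite{ES} the condition is written $\Phi\in\Ham_c(\mathcal G_\rho,\Omega)$. This needs a convention, because $\mathcal G_\rho$, unlike its open subsets $\mathcal G_\rho^\pm$, is not Hausdorff (Remark \ref{rmk:hausdorff}). We understand a compactly supported Hamiltonian as one that has compact support in a Hausdorff open subset and is extended by zero. The condition of \cite{ES} then lies between (2) and (3), so Theorem \ref{thmB} contains their statement. This is also the sense in which their argument establishes it, since their isotopy, like ours, runs in $\mathcal G_\rho^+$ and is generated by a cut-off function.

One could ask in addition that the extension by zero be smooth at the non-separated points of $\mathcal G_\rho$. That stricter condition implies (1) by Theorem \ref{thmB}. We do not prove the converse, and the argument of \cite{ES} does not address it. Theorem \ref{thmA} is unaffected by this issue.

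\subsection{Overview of the proofs}

We record a unit tangent vector $(x,v)$ by the null vectors $a=x+v$ and $b=x-v$, so that the geodesic flow becomes $(e^ta,e^{-t}b)$. A Riemannian immersion $G$ then has exactly one lift $\beta=(a,b)$ to $T^1\Hyp$ with
\[
|\det(a,b,\partial_1a,\dots,\partial_na)|=|\det(a,b,\partial_1b,\dots,\partial_nb)| .
\]
Being unique, $\beta$ is equivariant. Differentiating the two determinants shows that $\beta$ pulls back the contact form of $T^1\Hyp$ to the Maslov form. Sliding $\beta$ along the geodesics by a function adds the differential of that function to this pull-back, and Theorem \ref{thmA} follows. This replaces the computation in a principal frame, the evolution of the principal curvatures and the holonomy argument of \cite{ES}.

For Theorem \ref{thmB}, the vector $a$ attached to a hypersurface is a section of the null cone over $\Omega_+$. Such a section identifies $\mathcal G_\rho^+$ with $T^*(\Omega_+/\Gamma)$ and $\mathcal L$ with the zero section. A second hypersurface gives a section $e^ua$, and $u$ itself is the required Hamiltonian. Neither the flux homomorphism nor an interpolation by convex hypersurfaces is needed. The only global input is Proposition \ref{prop:ends}, which follows from the convexity of linear functions on the hypersurface. It takes the place of the embeddedness, boundary extension and separation arguments of \cite[Section 4]{ES}.

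Several ingredients come from earlier work. The reformulation by flat lifts is that of \cite{BS,ES}. For a flat lift, the logarithm of our ratio of determinants is a multiple of the Lagrangian angle of \cite{An}, whose expression by determinants and behaviour under the normal flow are noted in \cite{ES}. In flat ambient spaces it is classical to compute the mean curvature of a Lagrangian by differentiating a determinant, see \cite{HL1}, \cite[Section 16]{HL2} and \cite{Fo}. Our step is to define the angle for all lifts and to normalize it to zero. The section $a$ is Epstein's family of horospheres \cite{Ep1}, and spaces of geodesics of Hadamard manifolds were identified with cotangent bundles by Ferrand \cite{Fe}. Convexity of exponentials of Busemann functions is used by Davalo \cite{Da} to describe domains of discontinuity in greater generality. The lift of a Hamiltonian isotopy in Section \ref{sec:ham} is the one familiar from prequantization \cite{Ko}.

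\subsection*{Organization of the paper}
Section \ref{sec:geod} sets up the model, and Section \ref{sec:maslov} proves Theorem \ref{thmA}. Section \ref{sec:small} describes the hyperbolic Gauss maps in the cocompact case, and Section \ref{sec:ham} proves Theorem \ref{thmB}. The last two sections do not depend on Section \ref{sec:maslov}.

\section{The space of geodesics and the Gauss map}\label{sec:geod}

\subsection{Null cone model}

We regard $\Hyp$ as the future unit hyperboloid in Minkowski space $\R^{n+1,1}$. Let $\mathcal C$ be the cone of nonzero future null vectors, so that $\partial\Hyp=\mathcal C/\R_{>0}$. The substitution $a=x+v$, $b=x-v$ gives
\[
T^1\Hyp=\{(a,b)\in\mathcal C\times\mathcal C:\inner{a,b}=-2\}.
\]
The geodesic flow is $\varphi_t(a,b)=(e^ta,e^{-t}b)$, with generator $\chi=(a,-b)$. Its orbits are the fibres of
\[
\p\colon T^1\Hyp\to\G,\qquad \p(a,b)=([a],[b]),
\]
where a geodesic is written as the pair of its final and initial endpoints. The contact form is
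\[
\omega=\inner{v,dx}=-\tfrac12\inner{b,da}.
\]
The space $W=\{a,b\}^\perp$ is Euclidean of dimension $n$, and
\begin{equation}\label{eq:split}
T_{(a,b)}T^1\Hyp=\R\chi\oplus(W\times W),\qquad \omega(\chi)=1,\qquad \ker\omega=W\times W .
\end{equation}

\subsection{The para-K\"ahler structure}

On $\R^{n+1,1}\times\R^{n+1,1}$ consider the constant tensors
\[
g\big((\dot a,\dot b),(\dot a',\dot b')\big)=\tfrac12\big(\inner{\dot a,\dot b'}+\inner{\dot b,\dot a'}\big),\qquad J(\dot a,\dot b)=(\dot a,-\dot b).
\]
The splitting \eqref{eq:split} is $g$-orthogonal, and $g$ is nondegenerate on both summands. The restrictions of $g$ and $J$ to $W\times W$ are invariant under $\varphi_t$ and under isometries. They descend to the metric $\GG$ and the para-complex structure $\JJ$ of $\G$, and $\Omega=\GG(\cdot,\JJ\cdot)$. In the original variables $g$ is $\inner{\dot x,\dot x}-\inner{\dot v,\dot v}$ and $J$ exchanges $\dot x$ with $\dot v$, so these are the tensors of \cite{ES}.

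We write $\DD$ for the Levi-Civita connection of $\GG$. Subscripts $i,j,k$ on a map denote partial derivatives in local coordinates. A \emph{lift} of a map $G$ into $\G$ is a map $\zeta$ into $T^1\Hyp$ with $\p\circ\zeta=G$. It is \emph{flat} if $\zeta^*\omega=0$.

\begin{lemma}\label{lem:structure}
We have $d\omega=-\p^*\Omega$.\footnote{This identity appears in \cite{ES} with the opposite sign, which has no effect on the theorems.} Moreover, if $\zeta$ is a flat lift of an immersion $G$, then
\begin{equation}\label{eq:LC}
\GG(\DD_{G_i}G_j,\JJ G_k)=g(\zeta_{ij},J\zeta_k).
\end{equation}
\end{lemma}

\begin{proof}
For tangent vectors $X=(\dot a,\dot b)$ and $Y=(\dot a',\dot b')$,
\[
d\omega(X,Y)=\tfrac12\big(\inner{\dot a,\dot b'}-\inner{\dot b,\dot a'}\big)=-g(X,JY).
\]
This vanishes for $Y=\chi$, because $\inner{a,b}$ is constant. On $W\times W$ it equals $-\p^*\Omega$ by definition.

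The second assertion is the usual property of submersions \cite{ON}. Let $X,Y,Z$ be vector fields on $\G$, and let $\widetilde X,\widetilde Y,\widetilde Z$ be their lifts to $\ker\omega$. Then $g(\widetilde X,\widetilde Y)=\GG(X,Y)$ and $g([\widetilde X,\widetilde Y],\widetilde Z)=\GG([X,Y],Z)$, so the Koszul formulas for $(T^1\Hyp,g)$ and for $\GG$ agree term by term. The connection of $(T^1\Hyp,g)$ is the tangential part of the ordinary derivative $\partial$. Hence $\GG(\DD_XY,Z)=g(\partial_{\widetilde X}\widetilde Y,\widetilde Z)$. Apply this to local extensions of $G_i,G_j,\JJ G_k$, whose lifts along $\zeta$ are $\zeta_i,\zeta_j,J\zeta_k$.
\end{proof}

\subsection{Gauss maps and flat lifts}

Every smooth map into $\G$ has a lift: choose $a$ with last coordinate $1$. If $\zeta=(a,b)$ is one lift, then every lift is $\varphi_t\zeta=(e^ta,e^{-t}b)$ for a unique smooth \emph{function} $t$ on the domain, and the definition of $\omega$ gives
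\begin{equation}\label{eq:gauge}
(\varphi_t\zeta)^*\omega=\zeta^*\omega+dt .
\end{equation}

\begin{lemma}\label{lem:flat}
An equivariant Riemannian immersion $G\colon\wM\to\G$ is $\rho$-integrable if and only if it has an equivariant flat lift. Every immersion with Gauss map $G$ has small principal curvatures.
\end{lemma}

\begin{proof}
If $G=G_\sigma$ and $\nu$ is the unit normal of $\sigma$, then $(\sigma+\nu,\sigma-\nu)$ is a lift of $G$, and it is flat because $\inner{\nu,d\sigma}=0$. It is equivariant when $\sigma$ is, since $\nu$ is determined by $\sigma$ and $G$.

Conversely, write any flat lift as $(\sigma+\nu,\sigma-\nu)$. By \eqref{eq:split}, $d\sigma$ and $d\nu$ take values in the Euclidean space $W=\{\sigma,\nu\}^\perp$, and for $V\neq0$
\[
0<G^*\GG(V,V)=|d\sigma(V)|^2-|d\nu(V)|^2 .
\]
So $\sigma$ is an immersion with unit normal $\nu$ and small principal curvatures, and $G=G_\sigma$ for the orientation defined by $\nu$. If the lift is equivariant, so is $\sigma$.
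\end{proof}

\section{Equivariant integrability: the Maslov form}\label{sec:maslov}

In this section $G\colon\wM\to\G$ is an equivariant Riemannian Lagrangian immersion.

\subsection{The balanced lift}

For any lift $\zeta=(a,b)$ of $G$, flat or not, set in local coordinates
\[
\Delta_a=\det(a,b,a_1,\dots,a_n),\qquad \Delta_b=\det(a,b,b_1,\dots,b_n),\qquad f_\zeta=\frac1{2n}\log\left|\frac{\Delta_b}{\Delta_a}\right| .
\]

\begin{lemma}\label{lem:balanced}
The function $f_\zeta$ is well defined and smooth on $\wM$, and $f_{\varphi_t\zeta}=f_\zeta-t$ for every smooth function $t$. There is exactly one lift $\beta$ of $G$ with $f_\beta=0$, and it is equivariant.
\end{lemma}

\begin{proof}
For $V\neq0$, the $W$-components of $da(V)$ and $db(V)$ have scalar product $G^*\GG(V,V)>0$, so neither is zero. Hence $\Delta_a$ and $\Delta_b$ do not vanish. A change of coordinates, or an isometry of $\Hyp$, multiplies both by the same factor. Passing to $\varphi_t\zeta$ multiplies them by $e^{nt}$ and $e^{-nt}$ respectively, since the terms containing derivatives of $t$ are multiples of the columns $a$ and $b$. This proves the first sentence, and shows that $\beta=\varphi_{f_\zeta}\zeta$ is the only lift with $f_\beta=0$. For $\gamma\in\Gamma$, the map $\rho(\gamma)^{-1}\circ\beta\circ\gamma$ is a lift with the same property, so it equals $\beta$.
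\end{proof}

We call $\beta$ the \emph{balanced lift} of $G$.

\subsection{Mean curvature and the contact form}

\begin{prop}\label{prop:maslov}
The Maslov form of $G$ equals $\beta^*\omega$, and it is closed.
\end{prop}

\begin{proof}
By Lemma \ref{lem:structure}, $d\beta^*\omega=-G^*\Omega=0$, so $\beta^*\omega=df$ for some function $f$ on $\wM$. The lift $\zeta=\varphi_{-f}\beta$ is flat by \eqref{eq:gauge}, and $f_\zeta=f$ by Lemma \ref{lem:balanced}. We must therefore show that $\Omega(\HH,G_k)=\partial_kf_\zeta$.

Write $\zeta=(a,b)$. By flatness the vectors $a_i$ and $b_i$ lie in $W$, and each family is a basis of $W$ because $\Delta_a,\Delta_b\neq0$. The Lagrangian condition $g(\zeta_j,J\zeta_k)=0$ says that $m_{jk}=\inner{a_j,b_k}$ is symmetric, so this matrix is the induced metric $G^*\GG$. Let $(m^{ij})$ be its inverse. Differentiating the Lagrangian condition, and using that $g(\cdot,J\cdot)$ is constant and skew-symmetric, we get
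\[
g(\zeta_{ij},J\zeta_k)=g(\zeta_{ik},J\zeta_j).
\]
The vector $\JJ G_k$ is normal to $G$, so \eqref{eq:LC} gives
\begin{equation}\label{eq:H}
n\,\Omega(\HH,G_k)=\sum_{i,j}m^{ij}g(\zeta_{ij},J\zeta_k)
=\frac12\sum_{i,j}m^{ij}\big(\inner{b_{ik},a_j}-\inner{a_{ik},b_j}\big).
\end{equation}

Now differentiate $\Delta_a$ column by column. The first two columns contribute nothing, because $a_k$ and $b_k$ lie in the span $W$ of the last $n$ columns. The column $a_i$ contributes $\Delta_a$ times the coefficient of $a_i$ in the expansion of $a_{ik}$ in the basis $(a,b,a_1,\dots,a_n)$. Pairing with the vectors $b_j$ shows that this coefficient is $\sum_jm^{ij}\inner{a_{ik},b_j}$. The same reasoning applies to $\Delta_b$, and so
\[
\partial_k\log|\Delta_a|=\sum_{i,j}m^{ij}\inner{a_{ik},b_j},\qquad
\partial_k\log|\Delta_b|=\sum_{i,j}m^{ij}\inner{b_{ik},a_j}.
\]
Thus the right-hand side of \eqref{eq:H} is $n\,\partial_kf_\zeta$.
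\end{proof}

\subsection{Conclusion of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
The lifts of $G$ are the maps $\varphi_{-f}\beta$ with $f\in C^\infty(\wM)$. Since $\beta$ is equivariant, such a lift is equivariant exactly when $f$ descends to $M$. By \eqref{eq:gauge} and Proposition \ref{prop:maslov}, it is flat exactly when $df$ is the Maslov form. By Lemma \ref{lem:flat}, $G$ is therefore $\rho$-integrable if and only if the Maslov form has a primitive on $M$, that is, $\mu_G=0$.
\end{proof}

Explicitly, if $\beta=(a,b)$, the equivariant immersions with Gauss map $G$ are
\begin{equation}\label{eq:formula}
\sigma=\tfrac12\big(e^{-f}a+e^{f}b\big),
\end{equation}
where $f$ runs over the primitives of the Maslov form on $M$.

\begin{remark}
Let $\sigma$ have shape operator $B$, defined by $d\nu=-d\sigma\circ B$, with eigenvalues $\lambda_i\in(-1,1)$. Its lift $\zeta=(\sigma+\nu,\sigma-\nu)$ satisfies
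\[
f_\zeta=\frac1{2n}\log\frac{\det(\mathrm{id}+B)}{\det(\mathrm{id}-B)}=\frac1n\sum_i\operatorname{arctanh}\lambda_i .
\]
So the proof of Proposition \ref{prop:maslov} also yields the mean curvature formula of \cite{An,ES}.
\end{remark}

\section{Cocompact immersions with small principal curvatures}\label{sec:small}

From now on $M$ is closed and $\rho$ is nearly-Fuchsian. The \emph{limit set} $\Lambda_\rho$ is the set of points of $\partial\Hyp$ at which one, hence every, orbit of $\rho(\Gamma)$ in $\Hyp$ accumulates.

\subsection{The hyperbolic Gauss maps}

We use an elementary fact about a function $h$ on a complete connected Riemannian manifold whose second derivative along every unit-speed geodesic is positive. Restricting to the geodesics issuing from a critical point $p$, one sees that $p$ is a strict minimum and is the only critical point. Moreover $h$ is then proper. Indeed $h\geq h(p)+c\,d(p,\cdot)$ outside the unit ball about $p$, where $c>0$ is the minimum of $h-h(p)$ on the boundary of that ball.

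\begin{prop}\label{prop:ends}
Let $\sigma\colon\wM\to\Hyp$ be an equivariant immersion with small principal curvatures and unit normal $\nu$. Then the two maps $G_\sigma^\pm=[\sigma\pm\nu]$ together give a diffeomorphism
\[
\wM\sqcup\wM\longrightarrow\partial\Hyp\setminus\Lambda_\rho .
\]
\end{prop}

\begin{proof}
The metric induced by $\sigma$ is complete, since $M$ is closed. For a nonzero future vector $\xi$, null or timelike, consider the positive function $h_\xi=-\inner{\sigma,\xi}$ on $\wM$. Along a unit-speed geodesic of $\wM$ we have $\sigma''=\sigma+\kappa\nu$, where the normal curvature $\kappa$ lies in $(-1,1)$. This vector is future timelike, so $h_\xi''>0$ and the fact above applies to $h_\xi$.

A point $p$ is critical for $h_\xi$ exactly when $\xi\in\mathrm{Span}(\sigma(p),\nu(p))$. For $\xi\in\mathcal C$, this means that $[\xi]$ is one of the two distinct points $G^\pm_\sigma(p)$. So the map of the statement is injective, and its image is the set of $[\xi]$ for which $h_\xi$ has a critical point. It is a local diffeomorphism, because $d(\sigma\pm\nu)=d\sigma\circ(\mathrm{id}\mp B)$ is an isomorphism onto $W$, which is complementary in $T_{\sigma\pm\nu}\mathcal C$ to the radial direction.

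It remains to find the image. As $\sigma(\wM)$ is at finite Hausdorff distance from an orbit, $\Lambda_\rho$ consists of the classes of those $\eta\in\mathcal C$ of the form $\eta=\lim\sigma(p_l)/c_l$ with $c_l\to+\infty$. Note also that $h_{\sigma(p)}$ has the critical point $p$, so it is proper, and therefore $\sigma$ is proper.

Suppose that $[\xi]\notin\Lambda_\rho$, and let $p_l$ leave every compact set. The last coordinate $c_l$ of $\sigma(p_l)$ tends to $+\infty$, and along a subsequence $\sigma(p_l)/c_l\to\eta$ with $[\eta]\in\Lambda_\rho$. Since $[\eta]\neq[\xi]$, we get $h_\xi(p_l)/c_l\to-\inner{\eta,\xi}>0$. Hence $h_\xi$ is proper and attains its minimum.

Suppose instead that $[\xi]\in\Lambda_\rho$, and write $\xi=\lim\xi_l$ with $\xi_l=\sigma(p_l)/c_l$ and $c_l\to+\infty$. Then $h_{\xi_l}\to h_\xi$ locally uniformly. If $h_\xi$ had a critical point $p$, it would be a strict minimum, so for large $l$ the function $h_{\xi_l}$ would have a local minimum in the unit ball about $p$. This is impossible, because its only critical point is $p_l$, which leaves every compact set.
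\end{proof}

\subsection{The quotient space}

Fix one immersion $\sigma$ as above. Its normal is equivariant, because $M$ is orientable and $\rho$ preserves orientation. By Proposition \ref{prop:ends}, $\partial\Hyp\setminus\Lambda_\rho$ has two components $\Omega_\pm=G_\sigma^\pm(\wM)$, each equivariantly diffeomorphic to $\wM$. So $\Gamma$ acts freely and properly discontinuously on $\Omega_\pm$, and hence on each of the sets $\mathcal U^\pm$ of Section \ref{sec:intro nf}. It follows that $\mathcal G_\rho^\pm$ are Hausdorff open subsets of $\mathcal G_\rho$, and that $\mathcal U^+\cup\mathcal U^-\to\mathcal G_\rho$ is a covering map.

\begin{cor}\label{cor:graph}
Every Riemannian $\rho$-integrable submanifold of $\mathcal G_\rho$ lies in $\mathcal G_\rho^+\cap\mathcal G_\rho^-$. It is the projection of the image of an equivariant map $\zeta=(a,b)\colon\Omega_+\to T^1\Hyp$ such that $\zeta^*\omega=0$ and $[a(y)]=y$ for all $y\in\Omega_+$.
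\end{cor}

\begin{proof}
The submanifold comes from the Gauss map of an equivariant immersion $\tau$, which has small principal curvatures by Lemma \ref{lem:flat}. By Proposition \ref{prop:ends}, the maps $G_\tau^+$ and $G_\tau^-$ are diffeomorphisms onto $\Omega_+$ and $\Omega_-$ in some order. The reversed order is excluded, since $\Omega_-\times\Omega_+$ does not meet $\mathcal U^+\cup\mathcal U^-$. Compose the flat lift defined by $\tau$ with $(G_\tau^+)^{-1}$.
\end{proof}

\begin{remark}\label{rmk:hausdorff}
The action on the union $\mathcal U^+\cup\mathcal U^-$ is not properly discontinuous, contrary to what is stated in \cite[Section 4]{ES}. Let $\gamma\in\rho(\Gamma)$ be loxodromic, with attracting and repelling fixed points $\eta_+,\eta_-\in\Lambda_\rho$, and let $(y,z)\in\Omega_+\times\Omega_-$. The sequences $(y,\gamma^{-l}z)$ and $(\gamma^ly,z)$ have the same projection to $\mathcal G_\rho$. They converge to $(y,\eta_-)\in\mathcal U^+\setminus\mathcal U^-$ and to $(\eta_+,z)\in\mathcal U^-\setminus\mathcal U^+$, which lie in different orbits. So $\mathcal G_\rho$ is not Hausdorff.

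On the other hand, a point of $\mathcal G_\rho^+\cap\mathcal G_\rho^-$ can be separated from every other point. Adjoining this intersection to a Hausdorff open set therefore gives a Hausdorff open set that contains $\mathcal L$. This is why, with the convention of Section \ref{sec:intro nf}, the condition of \cite{ES} implies condition (3) of Theorem \ref{thmB}.
\end{remark}

\section{Equivariant integrability: Hamiltonian isotopies}\label{sec:ham}

\subsection{A cotangent bundle model}

Let $\mathcal L$ be as in Theorem \ref{thmB}, and let $(a,b_0)\colon\Omega_+\to T^1\Hyp$ be the map associated with it by Corollary \ref{cor:graph}. Over $\mathcal U^+$, the projection $\p$ has the equivariant section $S(y,z)=(a(y),b)$, where $b$ is the representative of $z$ with $\inner{a(y),b}=-2$. Define
\[
\Psi\colon\mathcal U^+\to T^*\Omega_+,\qquad \Psi(y,z)=-\tfrac12\inner{b,d_ya(\cdot)}\in T_y^*\Omega_+ .
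\]
We give cotangent bundles the symplectic form $-d\lambda=\sum dq_i\wedge dp_i$, where $\lambda=\sum p_i\,dq_i$ is the tautological form. Let $Q$ be the closed manifold $\Omega_+/\Gamma$.

\begin{prop}\label{prop:cotangent}
The map $\Psi$ induces a symplectomorphism $\mathcal G_\rho^+\to T^*Q$ that sends $\mathcal L$ to the zero section.
\end{prop}

\begin{proof}
Fix $y\in\Omega_+$ and put $W_y=\{a(y),b_0(y)\}^\perp$. Since $(a,b_0)$ is flat and $[a(y)]=y$, the differential $d_ya$ is an isomorphism onto $W_y$. Decomposing along $\R b_0(y)\oplus W_y\oplus\R a(y)$, we see that the vectors $b\in\mathcal C$ with $\inner{a(y),b}=-2$ are exactly
\[
b=b_0(y)+w+\tfrac14|w|^2a(y),\qquad w\in W_y .
\]
This identifies $\mathcal U^+$ with the vector bundle over $\Omega_+$ with fibres $W_y$, and $\Psi$ with the bundle isomorphism $w\mapsto-\frac12\inner{w,d_ya(\cdot)}$. So $\Psi$ is an equivariant diffeomorphism, and $\mathcal L$ corresponds to $w=0$. Finally $\Psi^*\lambda=-\frac12\inner{b,da}=S^*\omega$, and therefore $\Psi^*(-d\lambda)=\Omega$ by Lemma \ref{lem:structure}.
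\end{proof}

\subsection{Conclusion of Theorem \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
$(1)\Rightarrow(2)$. Let $\zeta'=(a',b')$ be associated with $\mathcal L'$ by Corollary \ref{cor:graph}. Then $a'=e^ua$ for a $\Gamma$-invariant function $u$, which we regard as a function on $Q$. We have $S\circ\p\circ\zeta'=(a,e^ub')=\varphi_{-u}\zeta'$. By \eqref{eq:gauge}, $\Psi$ therefore sends $\mathcal L'$ to the graph of
\[
-\tfrac12\inner{e^ub',da}=(\varphi_{-u}\zeta')^*\omega=-du .
\]
On $T^*Q$, the Hamiltonian $(q,p)\mapsto u(q)$ has flow $(q,p)\mapsto(q,p-s\,d_qu)$, which at time $1$ carries the zero section to this graph. Multiply the Hamiltonian by a compactly supported function equal to $1$ near the compact set $\{(q,-s\,d_qu):q\in Q,\ s\in[0,1]\}$. This does not change the trajectories of the zero section for $s\in[0,1]$, and Proposition \ref{prop:cotangent} gives the required $\Phi$.

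$(2)\Rightarrow(3)$ holds because $\mathcal L\subset\mathcal G_\rho^+$.

$(3)\Rightarrow(1)$. Let $G^0\colon\wM\to\G$ be a $\rho$-integrable embedding that induces $\mathcal L$, and let $\zeta^0$ be an equivariant flat lift of it. By the homotopy lifting property, the isotopy of $\mathcal L$ lifts to a family of immersions $G^s\colon\wM\to\G$ starting at $G^0$. They are equivariant by uniqueness of lifts, and $G^1$ induces $\mathcal L'$. If $k^s$ denotes the Hamiltonian $F_s$ evaluated along $G^s$, then $k^s$ is a $\Gamma$-invariant function and
\[
\Omega(\partial_sG^s,dG^s(\cdot))=dk^s .
\]
There is a unique smooth family of lifts $\zeta^s$ of $G^s$ that starts at $\zeta^0$ and satisfies $\omega(\partial_s\zeta^s)=k^s$. Indeed, by \eqref{eq:gauge} on $\wM\times[0,1]$, correcting an arbitrary family of lifts amounts to one integration in $s$. By uniqueness, each $\zeta^s$ is equivariant. Cartan's formula and Lemma \ref{lem:structure} give
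\[
\partial_s\big((\zeta^s)^*\omega\big)=d\big(\omega(\partial_s\zeta^s)\big)+d\omega(\partial_s\zeta^s,d\zeta^s(\cdot))=dk^s-dk^s=0 .
\]
Hence $\zeta^1$ is an equivariant flat lift of $G^1$. Since $\mathcal L'$ is Riemannian, Lemma \ref{lem:flat} shows that $G^1$ is the Gauss map of an equivariant immersion with small principal curvatures. It is an embedding by Proposition \ref{prop:ends}, so $\mathcal L'$ is $\rho$-integrable.
\end{proof}

\end{document}
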